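\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\title{A short proof of anticoncentration for random spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Bitonti, Michel and Scott showed that in a connected $n$-vertex graph of large minimum degree $d$, a uniformly random spanning tree lies in any given isomorphism class with probability at most $n^{-\Omega(d)}$. This settled a conjecture of Lee.

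    We give a short proof of their theorem. We resample the leaves on one side of a maximum cut, and bound the probability of any resulting degree sequence with an elementary inequality for sums of independent vectors.
\end{abstract}

\section{Introduction}

Cayley's formula \cite{Cayley} gives $n^{n-2}$ for the number of spanning trees of $K_n$. In any connected graph of large minimum degree, the number of spanning trees is close, on an exponential scale, to the product of the degrees. The lower bound is due to Alon \cite{Alon} for regular graphs and to Kostochka \cite{Kostochka} in general.

\begin{theorem}[Kostochka \cite{Kostochka}]\label{thm:kostochka}
    There is a constant $C$ such that every connected $n$-vertex graph $G$ of minimum degree $\delta \ge 2$ has at least $e^{-C n (\log \delta)^2/\delta} \prod_{v} d_G(v)$ spanning trees.
\end{theorem}

Many of these trees may be isomorphic, and one can ask how large a share of them a single isomorphism class can take. Lee \cite{Lee} proved that this share is exponentially small in almost regular graphs of large degree. For regular graphs, Beke, Bo\v{s}kovi\'c, Kam\v{c}ev and Wang \cite{BBKW} found the asymptotically optimal exponent. A minimum degree condition cannot give an exponential bound, because the spanning trees of $K_{d,n-d}$ fall into $n^{\cO(d)}$ classes. Lee conjectured that it gives a polynomial one, and Bitonti, Michel and Scott \cite{BMS} confirmed this with an exponent of the right order.

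\begin{theorem}[Bitonti, Michel and Scott \cite{BMS}]\label{thm:main}
    The following holds for all large $d$ and all $n \ge n_0(d)$. If $\cT$ is a uniformly random spanning tree of a connected $n$-vertex graph $G$ with minimum degree at least $d$, and $T$ is any tree, then
    \[
        \pr(\cT \cong T) \le n^{-\Omega(d)}.
    \]
\end{theorem}

It follows that $G$ has $n^{\Omega(d)}$ pairwise non-isomorphic spanning trees. Yan and Zhang \cite{YZ} have since shown that $K_{d,n-d}$ minimises this count for $d \ge 3$ and large $n$, but a lower bound on the number of classes does not bound their probabilities.

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}. Like the original proof, it bounds the probability that $\cT$ and $T$ have the same multiset of degrees. We obtain the explicit bound $n^{-d/20000}$, and have not optimised the constant.

We keep the plan of \cite{BMS}: find linearly many leaves, attach them to new random neighbours, and show that this spreads out the degrees. Most of the work in \cite{BMS} lies in two steps, and we replace both. The first is to select leaves that can be moved without changing the distribution of $\cT$. There this is done with a random vertex set, two selection rules and a proof that the selection is reversible. We instead fix a maximum cut of $G$ and move the leaves on one side whose neighbour is on the other side. The second step is the anticoncentration of the degrees, which is proved there by several rounds of partial exposure and a majorisation argument. We deduce it from one inequality of Littlewood--Offord type, for which it is enough to exhibit some linearly independent vectors. Apart from Theorem~\ref{thm:kostochka} and McDiarmid's inequality, both of which are also used in \cite{BMS}, the proof is self-contained.

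In Section~\ref{sec:leaves} we find many leaves that cross the cut. In Section~\ref{sec:anti} we resample them and prove Theorem~\ref{thm:main}. Section~\ref{sec:open} discusses the optimal exponent. All graphs are simple.

\section{Random spanning trees with many crossing leaves}\label{sec:leaves}

Let $G$ and $\cT$ be as in Theorem~\ref{thm:main}, and fix a partition $V(G) = A \cup B$ with as many edges as possible between the parts. As is well known, every vertex then has at least half of its neighbours in the opposite part, since otherwise moving it would enlarge the cut. Call a leaf of a spanning tree \emph{crossing} if its neighbour in the tree lies in the opposite part.

\begin{lemma}\label{lem:leaves}
    If $d$ is large enough, then $\pr(\cT \text{ has at most } n/16 \text{ crossing leaves}) \le e^{-n/1024}$.
\end{lemma}

The proof is that of \cite[Lemma 2.1]{BMS}, adapted to the cut. It compares $\cT$ with a model in which each vertex picks a random neighbour, as in \cite{Alon,Kostochka,Lee}, and uses the following inequality.

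\begin{lemma}[McDiarmid \cite{McDiarmid}]\label{lem:mcdiarmid}
    Let $Z$ be a real function of $m$ independent random variables, and suppose that altering any one of them changes $Z$ by at most $c$. Then $\pr(Z \le \ev Z - a) \le e^{-2a^2/(mc^2)}$ for all $a > 0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:leaves}]
    Let $f$ be a uniformly random map with $f(v) \in N_G(v)$ for every vertex $v$. There are $D \coloneqq \prod_v d_G(v)$ such maps. Let $Z(f)$ count the vertices $v$ that are not in the image of $f$ and lie in the opposite part to $f(v)$. Put $s(v) \coloneqq \sum_{u \in N_G(v)} 1/d_G(u)$, so that $\sum_v s(v) = n$. The inequality $1 - x \ge 4^{-x}$ for $0 \le x \le 1/2$ and convexity give
    \[
        \ev Z \ge \sum_v \frac12 \prod_{u \in N_G(v)} \left(1 - \frac{1}{d_G(u)}\right) \ge \frac12 \sum_v 4^{-s(v)} \ge \frac n8.
    \]
    Changing $f(u)$ from $w$ to $w'$ can only add $w$ to the counted set, remove $w'$ from it, and add or remove $u$. So Lemma~\ref{lem:mcdiarmid} applies with $c = 2$, and at most $e^{-n/512} D$ maps have $Z(f) \le n/16$.

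    Encode each spanning tree by a map $f$ as follows: choose a root, send the root to one of its children, and send every other vertex to its parent. The edges of the tree are the pairs $\{v, f(v)\}$, so the encoding is injective, and every vertex counted by $Z(f)$ is a crossing leaf. Hence at most $e^{-n/512} D$ spanning trees have at most $n/16$ crossing leaves. For large $d$, Theorem~\ref{thm:kostochka} gives at least $e^{-n/1024} D$ spanning trees in total.
\end{proof}

\section{Anticoncentration for the degree sequence}\label{sec:anti}

We first show that, given the rest of $\cT$, the crossing leaves in $A$ choose their neighbours independently. The degrees of $\cT$ then become the loads in a balls-into-bins experiment, which we analyse next. Combining the two gives the theorem.

\subsection{Resampling leaves across the cut}

For a spanning tree $T'$ of $G$, let $L(T')$ be the set of its crossing leaves in $A$.

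\begin{lemma}\label{lem:resample}
    Conditional on $L(\cT) = L$ and $\cT - L = F$, the tree $\cT$ is obtained from $F$ by joining each $v \in L$, independently, to a uniformly random vertex of $N_G(v) \cap B$.
\end{lemma}

\begin{proof}
    Every spanning tree that satisfies the two conditions arises by joining each $v \in L$ to one vertex of $N_G(v) \cap B$. Fix one such tree $T_0$. Conversely, any choice of these neighbours gives a spanning tree $T'$ with $T' - L = F$ and $L \subseteq L(T')$. A vertex of $A \setminus L$ has the same neighbours in $T'$ as in $T_0$, so it is not a crossing leaf of $T'$. Thus $L(T') = L$. The trees satisfying the conditions therefore correspond bijectively to the choices of neighbours, and they are all equally likely.
\end{proof}

\subsection{Anticoncentration for balls in bins}

Suppose that each of $n$ bins starts with a non-negative integer \emph{load}, and that each of a number of balls has its own set of \emph{available} bins. The balls are thrown independently. Each lands in a uniformly random available bin and raises the load of that bin by one. The next lemma takes the place of \cite[Lemma 3.5]{BMS}.

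\begin{lemma}\label{lem:bins}
    Fix an integer $t \ge 1$. Suppose that there are $n$ bins and at least $n/32$ balls, that every ball has at least $1000t$ available bins, and that the final loads sum to at most $2n$. Then the final loads form any given multiset $\Lambda$ with probability $\cO_t(n^{-t/8})$.
\end{lemma}

As in \cite{BMS}, we distinguish whether or not some bins are available to very many balls, and in the second case we work with disjoint stars. In each case we define a vector $Y$ that is a sum of many independent vectors, and that has few possible values when the loads form $\Lambda$.

Define the \emph{dimension} of a random vector to be the dimension of the real span of the differences between its possible values. We need the following inequality, whose proof is the standard Fourier argument of Esseen \cite{Esseen} and Hal\'asz \cite{Halasz}; see also Ferber, Jain and Zhao \cite{FJZ}. Yan and Zhang \cite{YZ} use the same notion of dimension, together with a lower bound for sumsets, to count spanning trees up to isomorphism.

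\begin{lemma}\label{lem:sums}
    Let $X_1, \dots, X_M$ be independent random vectors in $\bZ^K$. Suppose that each has dimension at least $r$ and takes each of its possible values with probability at least $p > 0$. Then $\pr(X_1 + \dots + X_M = x) \le (p^2 M)^{-r/2}$ for every $x$.
\end{lemma}

\begin{proof}
    For $\theta \in [0,1]^K$, let $\varphi_i(\theta) \coloneqq \ev \exp(2\pi \mathrm{i} \langle \theta, X_i \rangle)$. By Fourier inversion and the AM--GM inequality,
    \[
        \pr(X_1 + \dots + X_M = x) \le \int \prod_{i=1}^M \abs{\varphi_i} \, d\theta \le \max_i \int \abs{\varphi_i}^M \, d\theta.
    \]
    Fix $i$, and let $z_1, \dots, z_r$ be linearly independent differences between values of $X_i$. Let $\alpha_j \in [-1/2, 1/2)$ be congruent to $\langle \theta, z_j \rangle$ modulo $1$. If $X_i'$ is an independent copy of $X_i$, then $X_i - X_i'$ takes each of the $2r$ values $\pm z_j$ with probability at least $p^2$. Since $1 - \cos(2\pi\alpha) \ge 8\alpha^2$ for $\abs{\alpha} \le 1/2$, we get
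    \[
        \abs{\varphi_i(\theta)}^2 = \ev \cos(2\pi \langle \theta, X_i - X_i' \rangle) \le 1 - 16 p^2 \sum_j \alpha_j^2 \le \exp\Bigl(-16 p^2 \sum_j \alpha_j^2\Bigr).
    \]
    For uniformly random $\theta$, the $\alpha_j$ are independent and uniform. Indeed, for every non-zero $a \in \bZ^r$ the integer vector $\sum_j a_j z_j$ is non-zero, so $\exp(2\pi \mathrm{i} \sum_j a_j \alpha_j)$ has mean zero. Therefore
    \[
        \int \abs{\varphi_i}^M \, d\theta \le \left(\int_{-\infty}^{\infty} e^{-8 p^2 M \alpha^2} \, d\alpha\right)^r \le (p^2 M)^{-r/2}. \qedhere
    \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bins}]
    Implicit constants may depend on $t$. We may assume that $n$ is large, and that $\Lambda$ consists of $n$ non-negative integers with sum at most $2n$. Put $k \coloneqq 1000t$. Each ball can first pick a uniformly random $k$-subset of its available bins and then a uniformly random bin in this subset. By conditioning on the subsets, we may assume that every ball has exactly $k$ available bins. Call a bin \emph{heavy} if it is available to at least $n^{3/4}$ balls, and \emph{light} otherwise. We write $e_1, e_2, \dots$ for the standard unit vectors.

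    \textbf{Case 1:} There are distinct heavy bins $u_1, \dots, u_t$. Let $Y \in \bZ^t$ be the vector of their final loads. A bin that is available to $m$ balls receives $m/k$ of them on average. By Lemma~\ref{lem:mcdiarmid}, it receives at most half this number with probability at most $e^{-m/(2k^2)}$. So, except with probability $e^{-\Omega(n^{3/4})}$, all entries of $Y$ exceed $n^{3/4}/(2k)$. At most $4k n^{1/4}$ elements of $\Lambda$ are this large, which leaves $\cO(n^{t/4})$ values of $Y$ that are compatible with $\Lambda$. It now suffices to show that $\pr(Y = y) = \cO(n^{-3t/8})$ for every $y$.

    Greedily choose $M \coloneqq \floor{n^{3/4}/t}$ disjoint groups of $t$ balls such that $u_j$ is available to the $j$th ball of each group. Condition on where all other balls land. Then $Y$ is a constant plus $X_1 + \dots + X_M$, where $X_i$ records how many balls of the $i$th group land in each of $u_1, \dots, u_t$. Since $k > t$, every ball can avoid these $t$ bins. So $X_i$ can take the values $0, e_1, \dots, e_t$, and has dimension $t$. Lemma~\ref{lem:sums} with $p = k^{-t}$ gives the required bound.

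    \textbf{Case 2:} There are fewer than $t$ heavy bins. For $1 \le \ell \le 2n$, let $Y_\ell$ be the number of light bins with final load at least $\ell$, and let $Y \coloneqq (Y_1, \dots, Y_{2n})$. If the loads form $\Lambda$, then $Y$ is determined by the loads of the heavy bins, which are elements of $\Lambda$. So at most $n^t$ values of $Y$ are compatible with $\Lambda$, and it suffices to show that $\pr(Y = y) = \cO(n^{-9t/8})$ for every $y$.

    A \emph{star} is a set $S$ of $10t$ balls such that some light bin is available to all of them. Let $U(S)$ be the set of light bins that are available to at least one ball of $S$. Take a maximal family of stars $S_1, \dots, S_M$ for which the sets $U(S_i)$ are pairwise disjoint, and let $U$ be the union of these sets. We claim that $\abs{U} > n^{1/4}/64$. Otherwise at most $\abs{U} n^{3/4} \le n/64$ balls have an available bin in $U$, so at least $n/64$ balls have none. Each of the latter has at least $999t$ available light bins. By averaging, some light bin is available to at least $999t/64 \ge 10t$ of them, and we obtain a star that extends the family. This proves the claim, and as $\abs{U} \le 10tkM$, we have $M = \Omega(n^{1/4})$.

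    Throw the balls outside $S_1, \dots, S_M$ first, condition on where they land, and let $b_u$ be the load of bin $u$ at this point. The final loads in $U(S_i)$ now depend only on the balls of $S_i$, and the loads of light bins outside $U$ are fixed. So $Y$ is a constant plus $X_1 + \dots + X_M$, where the contributions $X_i$ of the sets $U(S_i)$ are independent.

    To bound the dimension of $X_i$, fix a light bin $u$ that is available to all balls of $S_i$, a ball $v \in S_i$, and a bin $w \ne u$ that is available to $v$. For $1 \le j \le 10t$, place $j - 1$ of the other balls of $S_i$ in $u$, and the rest in bins other than $u$ and $w$. Moving $v$ from $w$ to $u$ then changes $X_i$ by
    \[
        e_{b_u + j} - z, \qquad \text{where } z \coloneqq \begin{cases} e_{b_w + 1} & \text{if $w$ is light,} \\ 0 & \text{if $w$ is heavy.} \end{cases}
    \]
    The vector $z$ does not depend on $j$, so these differences together with $z$ span a space containing $10t$ distinct unit vectors. Hence $X_i$ has dimension at least $10t - 1 \ge 9t$. Lemma~\ref{lem:sums} with $p = k^{-10t}$ gives $\pr(Y = y) = \cO(M^{-9t/2}) = \cO(n^{-9t/8})$.
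\end{proof}

\subsection{Anticoncentration after resampling}

It remains to regard the crossing leaves on one side as balls and the vertices of $G$ as bins.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $t \coloneqq \floor{d/2000}$, and let $E$ be the event that $\cT$ and $T$ have the same multiset of degrees. Condition on $L(\cT) = L$ and $\cT - L = F$, where $\abs{L} \ge n/32$. Take one bin for each vertex $u$ of $G$, with initial load $1$ if $u \in L$ and $d_F(u)$ otherwise. Take one ball for each $v \in L$, with set of available bins $N_G(v) \cap B$. This set has size at least $d/2 \ge 1000t$. By Lemma~\ref{lem:resample}, the final loads have the same joint distribution as the degrees of $\cT$, and in particular they sum to $2n - 2$. Applying Lemma~\ref{lem:bins} and averaging over $L$ and $F$, we obtain
    \[
        \pr(E \text{ holds and } A \text{ contains at least } n/32 \text{ crossing leaves of } \cT) = \cO_d(n^{-t/8}).
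    \]
    By symmetry, the same bound holds with $B$ in place of $A$. By Lemma~\ref{lem:leaves}, the probability that neither part contains $n/32$ crossing leaves is at most $e^{-n/1024}$. Since $t/8 > d/20000$ for $d \ge 10000$, we conclude that for large $d$ and $n \ge n_0(d)$,
    \[
        \pr(\cT \cong T) \le \pr(E) \le e^{-n/1024} + \cO_d(n^{-t/8}) \le n^{-d/20000}. \qedhere
    \]
\end{proof}

\section{Open problems}\label{sec:open}

Our argument does not determine the best constant in the exponent. Bitonti, Michel and Scott predict that it is the one given by $K_{d,n-d}$, and as far as we know this is still open.

\begin{conjecture}[{\cite[Conjecture 4.1]{BMS}}]
    In Theorem~\ref{thm:main}, the bound can be improved to $n^{-(1/2 - o(1))(d-1)}$, where $d$ is large and fixed and $n \to \infty$.
\end{conjecture}

A proof would need a finer invariant than the degrees. Pemantle and Peres \cite{PP} showed that a $1$-Lipschitz function of the edge set of $\cT$ exceeds its mean by $a$ with probability at most $e^{-a^2/(8n)}$. So if $G$ is $d$-regular, then with probability at least $1/2$ the numbers of vertices of degrees $3, \dots, d$ in $\cT$ are all within $\cO_d(\sqrt{n})$ of their means. These $d - 2$ numbers determine the multiset of degrees, and hence some multiset occurs with probability $\Omega_d(n^{-(d-2)/2})$.

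\end{document}
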